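\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sign uncertainty and the exponential type of a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{46E22, 42A05, 30D15, 42A65}
\keywords{Sign uncertainty, bandlimited functions, de Branges spaces, type problem.}

\begin{abstract}
Carneiro, Ismoilov and Ramos asked how early an entire function of exponential type $\delta$ can become non-negative if its integral against a measure $\mu$ is non-positive. They found the answer for even measures attached to a suitable de Branges space. We solve the problem for every locally finite measure and every $\delta\ge0$: we give the sharp constant, all the extremizers, and a necessary and sufficient condition for the constant to be positive. For a measure of polynomial growth whose support contains the origin, the condition is $\delta<2T(\mu)$, where $T(\mu)$ is the exponential type of $\mu$.
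\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A sign uncertainty principle limits how tightly the negative values of a function can be confined, given some information on its Fourier transform. The model result is due to Bourgain, Clozel and Kahane \cite{BCK}, and Cohn and Gon\c{c}alves \cite{CG} found its sharp form in dimension $12$. For bandlimited functions, questions of this kind go back to Logan \cite{Lo}; see also \cite{GIT}. Weighted versions arise when one bounds the lowest zero in a family of $L$-functions \cite{CCM,HR}. Carneiro, Ismoilov and Ramos \cite{CIR} proposed a formulation with a general measure, which is the subject of this paper.

\subsection{The extremal problem}
Throughout, $\mu$ is a non-zero, locally finite, non-negative Borel measure on $\R$. For an entire function $F\not\equiv0$ we write $\tau(F)=\limsup_{|z|\to\infty}|z|^{-1}\log|F(z)|$ for its exponential type, and we put $\tau(0)=0$ and $F^*(z)=\overline{F(\bar z)}$. If $F$ is real on $\R$, let
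\[
r(F)=\inf\{r>0:\ F(x)\ge0\text{ for }|x|\ge r\}.
\]
The infimum of the empty set is $\infty$.

\smallskip
\noindent\emph{Extremal Problem} (EP1). For $\delta\ge0$, let $\mc E(\mu;\delta)$ consist of the entire functions $F$, real on $\R$, such that
\[
\tau(F)\le\delta,\qquad r(F)<\infty,\qquad F\in L^1(\mu),\qquad \int_\R F\dd\mu\le0 .
\]
Determine
\[
\EE(\mu;\delta)=\inf\{r(F):\ 0\ne F\in\mc E(\mu;\delta)\}.
\]
We say that \emph{sign uncertainty holds} if $\EE(\mu;\delta)>0$.

\smallskip
The main theorem of \cite{CIR} concerns even measures that come with a Hermite--Biehler function, that is, an entire function $E$ with $|E^*|<|E|$ in the upper half-plane $\C^+$. Its hypotheses are:
\begin{itemize}
\item[(C1)] in $\C^+$, the function $E$ is a quotient of bounded analytic functions;
\item[(C2)] $E^*(z)=E(-z)$;
\item[(C3)] $E$ does not vanish on $\R$;
\item[(C4)] $\int F\dd\mu=\int F\,|E|^{-2}\dd x$ whenever $F$ is entire, $F\ge0$ on $\R$ and $\tau(F)\le2\tau(E)$.
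\end{itemize}
Under these hypotheses, \cite[Theorem 2]{CIR} identifies $\EE(\mu;2\tau(E))$ with the first positive zero $\xi_1$ of $A=(E+E^*)/2$, and the extremizers with the positive multiples of $A(z)^2/(z^2-\xi_1^2)$. In the opposite direction, \cite[Theorem 3]{CIR} gives $\EE(\mu;\delta)=0$ if $\mu$ is even, has an exponential moment, and $0\in\supp\mu$. Characterizing the measures for which sign uncertainty holds is posed as a problem in \cite[\S1.4]{CIR}. Ismoilov \cite{Is} has since solved the finite-dimensional analogue of (EP1), for trigonometric polynomials and even measures on the circle.

\subsection{Sharp constants for an arbitrary measure}
Our main result dispenses with (C1)--(C4) and with the symmetry of $\mu$. For $a\ge0$ define
\[
X_a(\mu)=\Big\{U\text{ entire}:\ \tau(U)\le a,\ \int_\R|U|^2\dd\mu<\infty\Big\}.
\]
A \emph{null function} is a non-zero element of $X_a(\mu)$ that vanishes on $\supp\mu$.

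\begin{theorem}[Sharp constants]\label{T1}
Let $\delta\ge0$ and $X=X_{\delta/2}(\mu)$. Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $X$ is not dense in $L^2(\mu)$. Then $X$, with the norm of $L^2(\mu)$, is a Hilbert space of entire functions with a reproducing kernel $K$. If $\dim X\le1$, then $\mc E(\mu;\delta)=\{0\}$. Otherwise $x\mapsto K(x,-x)$ has a smallest positive zero $\xi$, we have
\[
\EE(\mu;\delta)=\xi,
\]
and the extremizers are the positive multiples of
\begin{equation}\label{F0}
F_0(z)=\frac{z-\xi}{z+\xi}\,K(\xi,z)^2 .
\end{equation}
\item[(ii)] $X$ is dense in $L^2(\mu)$ and contains no null function. Then $\EE(\mu;\delta)=\dist(0,\supp\mu)$, and there is no extremizer.
\item[(iii)] $X$ is dense in $L^2(\mu)$ and contains a null function. Then $\EE(\mu;\delta)=0$, and the extremizers are the products $VV^*$ with $V\in X$ a null function.
\end{itemize}
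\end{theorem}

\noindent{\sc Remarks}: (i) Under (C1)--(C4) with $\delta=2\tau(E)$ we are in the first case, and $X$ is the de Branges space of $E$ (see \S\ref{S5.2}). Then $\xi=\xi_1$ by \eqref{phase} below, and we recover \cite[Theorem 2]{CIR}.

\smallskip
\noindent(ii) The functions in $X$ need not have bounded type. For example, $\EE(e^{cx}\mathrm dx;\delta)=\pi/\sqrt{\delta^2-c^2}$ for $\delta>|c|$; see \S\ref{S5.4}.

\subsection{When sign uncertainty holds}
The next result answers the question of \cite[\S1.4]{CIR}.

\begin{theorem}[Criterion]\label{T2}
Let $\delta\ge0$. If $0\notin\supp\mu$, then $\EE(\mu;\delta)>0$ if and only if $X_{\delta/2}(\mu)$ contains no null function. If $0\in\supp\mu$, the following are equivalent:
\begin{itemize}
\item[(a)] $\EE(\mu;\delta)>0$;
\item[(b)] $X_{\delta/2}(\mu)$ is not dense in $L^2(\mu)$;
\item[(c)] $\inf\big\{\int F\dd\mu:\ F\text{ entire},\ \tau(F)\le\delta,\ F\ge0\text{ on }\R,\ F(0)=1\big\}>\mu(\{0\})$.
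\end{itemize}
\end{theorem}

Condition (b) is governed by a classical invariant. Let $\mc B_a(\mu)$ be the set of functions in $X_a(\mu)$ that are bounded on $\R$. The \emph{exponential type of} $\mu$ is
\[
T(\mu)=\inf\{a\ge0:\ \mc B_a(\mu)\text{ is dense in }L^2(\mu)\}.
\]
We say that $\mu$ has \emph{polynomial growth} if $(1+x^2)^{-N}\mu$ is finite for some $N$. For such measures our definition agrees with the usual one \cite[\S1.1]{BS}, which uses bandlimited Schwartz functions. To see this, multiply $U\in\mc B_a(\mu)$ by $m(\eps x)$, where $m$ is such a function with $m(0)=1$, and let $\eps\to0$. For finite $\mu$, the number $2T(\mu)$ is the infimum of the lengths of the intervals $I$ for which $\{e^{isx}\}_{s\in I}$ is complete in $L^2(\mu)$. Poltoratski's solution of the type problem \cite{Po} expresses it in metric terms.

\begin{theorem}[Critical type]\label{T3}
Let $\delta\ge0$. Assume that $\mu$ has polynomial growth, or that $\mc B_{\delta/2}(\mu)\ne\{0\}$. Then $X_{\delta/2}(\mu)$ is dense in $L^2(\mu)$ if and only if $\delta\ge2T(\mu)$. Consequently, if $0\in\supp\mu$,
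\[
\EE(\mu;\delta)>0\quad\Longleftrightarrow\quad\delta<2T(\mu).
\]
\end{theorem}

The endpoint $\delta=2T(\mu)$ is included. The hypothesis only excludes situations in which $X_{\delta/2}(\mu)$ has no bounded element other than $0$. There Theorems \ref{T1} and \ref{T2} still apply, but the threshold $2T(\mu)$ can be wrong (\S\ref{S5.4}).

For measures with $\int(1+x^2)^{-1}\mathrm d\mu<\infty$, the density statement in Theorem \ref{T3} is essentially known from the work of Levinson and McKean \cite{LM} and from de Branges' theory of chains of spaces; see \cite[\S1.2]{BS}. We give a direct proof that allows faster growth.

\subsection{Applications}

\subsubsection{Explicit conditions}
Known results on $T(\mu)$ now become statements about signs. Parts (i) and (ii) below extend, respectively, the positivity statement of \cite[Corollary 6]{CIR} and \cite[Theorem 3]{CIR}.

\begin{corollary}\label{C4}
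{\rm(i)} If $\mathrm d\mu\ge W\dd x$, where $W\ge0$ and $\int_\R\frac{\log^-W(x)}{1+x^2}\dd x<\infty$, then $\EE(\mu;\delta)>0$ for all $\delta\ge0$.

{\rm(ii)} If $\mu$ is finite, $0\in\supp\mu$ and $\int_0^\infty\frac{\log\mu((x,\infty))}{1+x^2}\dd x=-\infty$, then $\EE(\mu;\delta)=0$ for all $\delta\ge0$.

{\rm(iii)} Let $\mu$ be finite and consist of masses $w_n>0$ at the points of an increasing separated sequence $(\lambda_n)_{n\in\Z}$ with $\lambda_0=0$. Let $D$ be the supremum of the interior Beurling--Malliavin densities of the subsequences along which $\sum\frac{\log w_n}{1+n^2}>-\infty$. Then $\EE(\mu;\delta)>0$ if and only if $\delta<2\pi D$.
\end{corollary}

For instance, with $\mathrm d\mu=\exp\big(-|x|/\log^p(e+|x|)\big)\mathrm dx$, sign uncertainty holds for every $\delta$ if $p>1$, and for no $\delta$ if $p\le1$.

\subsubsection{The scope of conditions {\rm(C1)--(C4)}}
We can also say exactly when the hypotheses of \cite{CIR} can be met.

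\begin{corollary}\label{C5}
Let $\mu$ be even and of polynomial growth, and let $\delta>0$. There is a Hermite--Biehler function $E$ with $2\tau(E)=\delta$ that satisfies {\rm(C1)--(C4)} if and only if $\delta<2T(\mu)$.
\end{corollary}

\subsubsection{Higher dimensions}
For even $\mu$ and $d\ge2$, problem (EP1) is also posed in \cite{CIR} on $\R^d$. The type is then taken with respect to the Euclidean ball, and the integral is
\begin{equation}\label{lift}
\frac12\int_{\mathbb S^{d-1}}\int_\R F(x\omega)\dd\mu(x)\dd\omega .
\end{equation}
By \cite[Theorem 1]{CIR} and its proof, the sharp constant does not depend on $d$, and the radial extension of an even extremizer is an extremizer. So Theorem \ref{T1} gives the constant in every dimension. Uniqueness is stated in \cite{CIR} among radial functions, and this restriction can be removed.

\begin{corollary}\label{C6}
Let $\mu$ be even, and assume case {\rm(i)} of Theorem \ref{T1} with $\dim X\ge2$. Then every extremizer on $\R^d$ is a positive multiple of $F_0(|\cdot|)$.
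\end{corollary}

\subsection{Notation}
We write $z=x+iy$ and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and $f\lesssim g$ means $f\le Cg$ for a constant $C$. A function $g$ \emph{annihilates} a set $Y$ if $\int Ug\dd\mu=0$ for all $U\in Y$. From now on
\[
a=\delta/2,\qquad X=X_a(\mu),\qquad \widetilde\mu=(1+x^2)\mu,\qquad \mc D=X_a(\widetilde\mu)=\{U\in X:\ zU\in X\}.
\]
The spaces $X_a(\mu)$ and $\mc B_a(\mu)$ are invariant under $U\mapsto U^*$. Hence the real and imaginary parts of an annihilator are annihilators. Since $\mu$ is locally finite, both spaces are \emph{closed under division}: with $U$ they contain $U(z)/(z-w)$ whenever $U(w)=0$. In particular, unless the space is $\{0\}$, its elements have no common zero.

\section{Factorization and reduction to $L^2$}

\subsection{Non-negative functions of exponential type}
Akhiezer's version of the Fej\'er--Riesz theorem places all the zeros of one factor in a closed half-plane, and so it needs a Blaschke condition. No such condition is available for a general $\mu$. We distribute the zeros between the two half-planes instead. The result is a conjugate-symmetric variant of Azarin's theorem \cite{Az} on splitting an entire function into factors of equal growth.

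\begin{lemma}\label{Lfac}
If $F$ is entire, $\tau(F)\le2a$ and $F\ge0$ on $\R$, then $F=UU^*$ for an entire function $U$ with $\tau(U)\le a$.
\end{lemma}

\begin{proof}
Assume $F\not\equiv0$ and put $e_1(\zeta)=(1-\zeta)e^\zeta$. The real zeros of $F$ have even order and the others come in conjugate pairs. Hadamard's theorem gives
\[
F(z)=c^2z^{2m}e^{2\beta z}\prod_n e_1(z/w_n)\,e_1(z/\overline{w_n}),\qquad c>0,\quad\beta\in\R,\quad\sum_n|w_n|^{-3/2}<\infty .
\]
We are free to exchange any $w_n$ with $\overline{w_n}$.

Let $\mc G$ be the real Hilbert space $L^2(\C,|z|^{-7/2}\mathrm dx\dd y)$, and let $h_w(z)=\log|(z-w)/(z-\bar w)|$. For $|w|=1$, the function $h_w$ is $O(|z|)$ near $0$, is bounded near $\infty$, and has only logarithmic singularities, all uniformly in $w$. By scaling, $\|h_w\|_{\mc G}^2\lesssim|w|^{-3/2}$ for all $w\neq0$. Thus the vectors
\[
p_n=\big(h_{w_n},\ \im(1/w_n)\big)\in\mc G\oplus\R
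\]
satisfy $\sum\|p_n\|^2<\infty$. Conjugating $w_n$ changes the sign of $p_n$. We make these choices one at a time so that $\langle p_1+\dots+p_{n-1},p_n\rangle\le0$. Then $\|p_1+\dots+p_N\|^2\le\sum\|p_n\|^2$ for every $N$.

Choose $N_j\to\infty$ such that $\sum_{n\le N_j}\im(1/w_n)$ converges, say to $\gamma$, and set
\[
U(z)=c\,z^me^{(\beta-i\gamma)z}\prod_n e_1(z/w_n).
\]
Then $F=UU^*$, and away from the zeros of $F$ we have
\[
u:=\log|U/U^*|=\lim_{j\to\infty}\sum_{n\le N_j}h_{w_n}.
\]
Fatou's lemma gives $u\in\mc G$. For $|z|\ge1$, the Cauchy--Schwarz inequality shows that the mean of $|u|$ over the disc with centre $z$ and radius $|z|^{7/8}$ is $O(|z|^{7/8})$. The function $2\log|U|=\log|F|+u$ is subharmonic, so
\[
2\log|U(z)|\le\max_{|\zeta|\le|z|+|z|^{7/8}}\log|F(\zeta)|+O(|z|^{7/8}).
\]
Hence $\tau(U)\le a$.
\end{proof}

\subsection{A representation of the competitors}
The next statement replaces the polynomial reduction that \cite[\S3.1.3]{CIR} carries out for even functions. The polynomial identity behind it is of Markov--Luk\'acs type.

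\begin{proposition}\label{Prep}
Let $r\ge0$. Let $F\in L^1(\mu)$ be entire and real on $\R$, with $\tau(F)\le2a$ and $F(x)\ge0$ for $|x|\ge r$. Then
\begin{equation}\label{rep}
F=(z^2-r^2)\,UU^*+VV^*\qquad\text{for some }U\in\mc D,\ V\in X .
\end{equation}
\end{proposition}

\begin{proof}
If $F\ge0$ on $\R$, take $U=0$ and use Lemma \ref{Lfac}. Otherwise $r>0$, and $F$ changes sign at an even number of points $t_1,\dots,t_{2n}\in[-r,r]$. Write $F=PH$ with $P(z)=\prod(z-t_j)$. Then $H\ge0$ on $\R$, $\tau(H)\le2a$ and $(1+x^2)^nH\in L^1(\mu)$. Each factor $z-t_j$ is a convex combination of $z-r$ and $z+r$, so
\[
P(z)=\sum_{k=0}^{2n}c_k(z-r)^k(z+r)^{2n-k},\qquad c_k\ge0 .
\]
Separating odd and even $k$ gives $P=(z^2-r^2)Q+R$, where $Q,R\ge0$ on $\R$, $\deg Q\le2n-2$ and $\deg R\le2n$. Apply Lemma \ref{Lfac} to $QH$ and $RH$.
\end{proof}

\section{De Branges spaces and the proof of Theorem \ref{T1}}

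\subsection{Preliminaries}

\subsubsection{Bounded type}
If $f\not\equiv0$ is analytic in $\C^+$ and $|f|\le1$, Nevanlinna's factorization \cite[Theorem 9]{dB} reads
\begin{equation}\label{nev}
\log|f(z)|=v(f)\,y-\sum_j\log\Big|\frac{z-\overline{w_j}}{z-w_j}\Big|-\int_\R\frac{y\dd\rho(t)}{|z-t|^2},
\end{equation}
where $w_j\in\C^+$, $\rho\ge0$ and $\sum\frac{\im w_j}{1+|w_j|^2}+\int\frac{\mathrm d\rho(t)}{1+t^2}<\infty$. A meromorphic function has \emph{bounded type} if it is a quotient $f_1/f_2$ of such functions, and its \emph{mean type} is $v(f_1)-v(f_2)$. For analytic $f$ of bounded type, $v(f)=\limsup_{y\to\infty}y^{-1}\log|f(iy)|$ by \cite[Theorem 10]{dB}. We also allow $f=0$, with $v(0)=-\infty$.

Part (ii) of the next lemma is a relative form of a theorem of Krein, which is the case $V=1$.

\begin{lemma}\label{Lbt}
{\rm(i)} If $f\not\equiv0$ has bounded type, then $\log|f|$ is integrable on bounded subsets of $\C^+$, and
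\[
\iint_{|z|<R,\ y>0}\big|\log|f(z)|-v(f)\,y\big|\dd x\dd y=o(R^3)\qquad(R\to\infty).
\]
{\rm(ii)} Let $U$ and $V\not\equiv0$ be entire, and let $c\ge0$. If $U/V$ and $U^*/V$ have bounded type and mean type at most $c$, then $\tau(U)\le\tau(V)+c$.
\end{lemma}

\begin{proof}
(i) We may assume \eqref{nev}. Put $M(z,w)=\min\{|z-w|^{-1},\,y|z-w|^{-2}\}$. The $j$-th term of the sum is at most $2M(z,w_j)\im w_j$, and the kernel of the integral is $M(z,t)$. The integral of $M(\cdot,w)$ over the half-disc is $\lesssim R^3/(R^2+|w|^2)$, as one sees by using the first entry of the minimum if $|w|\le2R$ and the second otherwise. The claim follows by dominated convergence.

(ii) Assume $U\not\equiv0$ and fix $\eps>0$. Applying (i) to both quotients gives
\[
\log|U(\zeta)|\le(\tau(V)+c+\eps)|\zeta|+C_\eps+e(\zeta)\qquad(\zeta\notin\R),
\]
where $e\ge0$ has integral $o(R^3)$ over $|\zeta|<R$. Averaging over the disc $|\zeta-z|<\eps|z|$, we get $\tau(U)\le(1+\eps)(\tau(V)+c+\eps)$. Let $\eps\to0$.
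\end{proof}

\subsubsection{Cauchy transforms}
For a finite complex measure $\sigma$ on $\R$, set
\[
\mc C\sigma(z)=\int_\R\frac{\mathrm d\sigma(t)}{t-z},\qquad\widehat\sigma(s)=\int_\R e^{-ist}\dd\sigma(t),\qquad\kappa(\sigma)=\inf\{s\ge0:\ \widehat\sigma(s)\ne0\}.
\]
We have $|\mc C\sigma(z)|\le\|\sigma\|/|y|$. In $\C^+$ the function $\mc C\sigma$ is a linear combination of functions with non-negative imaginary part, so it has bounded type. Moreover,
\begin{equation}\label{gap}
v(\mc C\sigma)=-\kappa(\sigma).
\end{equation}
Indeed, $\mc C\sigma(z+i)=i\int_0^\infty e^{isz}e^{-s}\widehat\sigma(s)\dd s$ lies in $H^2(\C^+)$. By the Paley--Wiener theorem, it is divisible in $H^2$ by $e^{ikz}$ exactly when $k\le\kappa(\sigma)$. Note that $\kappa(\sigma)<\infty$ if $\sigma$ is real and non-zero.

Let $Y\subset L^2(\mu)$ be a linear space of entire functions that is closed under division, and let $g\in L^2(\mu)$ annihilate $Y$. For $U,V\in Y$, the function $t\mapsto(U(t)V(z)-V(t)U(z))/(t-z)$ lies in $Y$. Therefore
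\begin{equation}\label{key}
V\cdot\mc C(Ug\mu)=U\cdot\mc C(Vg\mu)\qquad\text{on }\C\setminus\R .
\end{equation}

\subsubsection{De Branges spaces}\label{SdB}
For a Hermite--Biehler function $E$, the space $\mc H(E)$ consists of the entire $U$ with $U/E,\,U^*/E\in H^2(\C^+)$, and its norm is $\|U/E\|_{L^2(\R)}$. By \cite[Theorem 23]{dB}, a non-zero Hilbert space of entire functions equals some $\mc H(E)$ isometrically if it has three properties:
\begin{itemize}
\item point evaluations are bounded;
\item $U\mapsto U^*$ is an isometry of the space;
\item if $w$ is a non-real zero of an element $U$, then $U(z)(z-\bar w)/(z-w)$ is an element with the same norm.
\end{itemize}

Suppose that the elements of $\mc H(E)$ have no common zero. Then $E$ has no real zeros, and $E(x)=|E(x)|e^{-i\varphi(x)}$ with $\varphi$ smooth and $\varphi'>0$. By \cite[Theorem 19]{dB}, the reproducing kernel satisfies
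\begin{equation}\label{phase}
K(s,t)=|E(s)E(t)|\,\frac{\sin(\varphi(t)-\varphi(s))}{\pi(t-s)}\qquad(s,t\in\R).
\end{equation}
By \cite[Theorem 22]{dB}, for all $\alpha\in[0,\pi)$ with at most one exception,
\begin{equation}\label{quad}
\|U\|_{\mc H(E)}^2=\sum_{\varphi(t)\equiv\alpha\ (\mathrm{mod}\ \pi)}\frac{|U(t)|^2}{K(t,t)}\qquad(U\in\mc H(E)).
\end{equation}

\subsection{The structure of $X$}
That non-density forces bounded point evaluations is an idea of M.~Riesz and Mergelyan, developed for general spaces of entire functions by Pitt \cite{Pi}. We also need to know that the type does not increase under limits, although the functions involved may fail to have bounded type.

\begin{proposition}\label{Pstr}
If $X$ is not dense in $L^2(\mu)$, then it contains no null function and is complete. If moreover $X\ne\{0\}$, then $X=\mc H(E)$ isometrically, for a Hermite--Biehler function $E$ without real zeros.
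\end{proposition}

\begin{proof}
Assume $X\ne\{0\}$, and let $g$ be a real annihilator of $X$ with $\|g\|_\mu=1$. Choose $V=V^*\in X$ that does not vanish at some point of $\supp(g\mu)$. Then $Vg\mu$ is real and non-zero, so $\kappa(Vg\mu)<\infty$. For $U\in X$ and $z\in\C^+$, applying \eqref{key} to $U$ and $U^*$ gives
\[
\max\{|U(z)|,|U(\bar z)|\}\le\|U\|_\mu\,\frac{|V(z)|}{y\,|\mc C(Vg\mu)(z)|}
\]
away from the zeros of the denominator. By Lemma \ref{Lbt}(i), the logarithm of the last fraction is integrable on bounded subsets of $\C^+$. Averaging $\log|U|$ over unit discs, we obtain $\sup_S|U|\le C_S\|U\|_\mu$ for each compact $S\subset\C$. In particular there is no null function.

A Cauchy sequence $(U_n)$ in $X$ therefore converges, locally uniformly and in $L^2(\mu)$, to an entire function $U$. We must show that $\tau(U)\le a$. Let
\[
\kappa_0=\inf\{\kappa(Wg\mu):\ W\in X\}<\infty .
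\]
Since $U_ng\mu\to Ug\mu$ in total variation, we have $\kappa(Ug\mu)\ge\kappa_0$. Given $\eps>0$, choose $W\in X$ with $\kappa(Wg\mu)\le\kappa_0+\eps$. Passing to the limit in \eqref{key} gives
\[
U/W=\mc C(Ug\mu)/\mc C(Wg\mu).
\]
By \eqref{gap}, this function has bounded type and mean type at most $\eps$. The same holds for $U^*/W$. Lemma \ref{Lbt}(ii) gives $\tau(U)\le a+\eps$, and so $U\in X$.

Thus $X$ is a Hilbert space with the three properties of \S\ref{SdB}, and its elements have no common zero.
\end{proof}

\begin{lemma}\label{Lall}
If $X$ is both closed and dense in $L^2(\mu)$, then it contains a null function.
\end{lemma}

\begin{proof}
Every element of $L^2(\mu)$ agrees almost everywhere with an element of $X$. Suppose that $\supp\mu$ has no isolated point. Take disjoint bounded open intervals $J,J'$ that meet $\supp\mu$, and $U\in X$ equal to $\mathbf 1_J$ almost everywhere. Then $U$ vanishes on the infinite bounded set $J'\cap\supp\mu$, so $U\equiv0$, which is absurd. Hence $\supp\mu$ has an isolated point $t$. If $U\in X$ represents $\mathbf 1_{\{t\}}$, then $(z-t)U$ is a null function.
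\end{proof}

The next proposition says that density of $X$ is always stable under polynomial weights. For spaces of Schwartz functions this can fail; see \cite[\S1.3]{BS}.

\begin{proposition}\label{Pwt}
$X$ is dense in $L^2(\mu)$ if and only if $\mc D$ is dense in $L^2(\widetilde\mu)$.
\end{proposition}

\begin{proof}
The ``if'' part holds because $L^2(\widetilde\mu)$ embeds continuously and densely in $L^2(\mu)$. Suppose that $\mc D$ is not dense in $L^2(\widetilde\mu)$. By Proposition \ref{Pstr} for $\widetilde\mu$, it is closed and has no null function. Then $X$ has no null function either, since such a function would lie in $\mc D$. The subspace $(z-i)\mc D=\{U\in X:U(i)=0\}$ is closed in $L^2(\mu)$ and has codimension at most one in $X$. So $X$ is closed, and by Lemma \ref{Lall} it is not dense.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
As in \cite{CCM,CIR}, we work with the quadratic forms
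\[
q_r(U)=\int_\R(x^2-r^2)|U|^2\dd\mu .
\]
If $0\ne U\in\mc D$ and $q_r(U)\le0$, then $(z^2-r^2)UU^*\in\mc E(\mu;\delta)$, and so $\EE(\mu;\delta)\le r$.

\subsubsection{Case {\rm(i)}: the sharp constant}
Proposition \ref{Pstr} gives the Hilbert space structure. If $\dim X\le1$, then $\mc D=\{0\}$. By \eqref{rep}, each $F\in\mc E(\mu;\delta)$ is then $VV^*$ with $\|V\|_\mu=0$, so $F=0$.

Now let $\dim X\ge2$ and write $X=\mc H(E)$. Some non-zero element of $X$ vanishes at $0$, so $\mc D\ne\{0\}$. Taking $r$ large, we see that $\mc E(\mu;\delta)\ne\{0\}$. We claim that
\begin{equation}\label{neg}
\int_{\{F<0\}}\varphi'(x)\dd x\ge\pi\qquad\text{for every }0\ne F\in\mc E(\mu;\delta).
\end{equation}
The proof adapts the quadrature argument of \cite[\S3.3]{CIR}. By \eqref{rep} with $r=r(F)$, on $\R$ we have $F=|xU|^2-r^2|U|^2+|V|^2$ with $zU,U,V\in X$. So \eqref{quad} gives
\[
\sum_{\varphi(t)\equiv\alpha\ (\mathrm{mod}\ \pi)}\frac{F(t)}{K(t,t)}=\int_\R F\dd\mu\le0
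\]
for all $\alpha$ but one, and these sums are not empty. Discard also the countably many $\alpha$ for which $F$ vanishes at a node. For each remaining $\alpha$, some node has $F(t)<0$. Hence $\varphi(\{F<0\})$ has Lebesgue measure at least $\pi$, which is \eqref{neg}.

It follows that $\varphi(r(F))-\varphi(-r(F))\ge\pi$. Thus there is a unique $\xi>0$ with $\varphi(\xi)-\varphi(-\xi)=\pi$, and $\EE(\mu;\delta)\ge\xi$. By \eqref{phase}, $\xi$ is the smallest positive zero of $K(x,-x)$.

Since $K(\xi,-\xi)=0$, the function $U_0(z)=K(\xi,z)/(z+\xi)$ lies in $\mc D$. It is non-zero and real on $\R$, and $F_0=(z^2-\xi^2)U_0^2$. The reproducing property gives
\[
q_\xi(U_0)=\big\langle(z-\xi)U_0,\,K(\xi,\cdot)\big\rangle=0 .
\]
Hence $\EE(\mu;\delta)=\xi$, and $F_0$ is an extremizer.

\subsubsection{Case {\rm(i)}: the extremizers}\label{Sext}
The form $q_\xi$ is non-negative on $\mc D$, because $q_\xi(U)<0$ would give $q_r(U)<0$ for some $r<\xi$. So $\mc N=\{U\in\mc D:q_\xi(U)=0\}$ is a linear space. If $U\in\mc N$ and $U(0)=0$, write $U=zU_1$. Then $U_1\in\mc D$, $(z^2-\xi^2)U_1\in X$, and
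\[
0=q_\xi(U)=\big\|(x^2-\xi^2)U_1\big\|_\mu^2+\xi^2q_\xi(U_1).
\]
There are no null functions, so $U=0$. Thus evaluation at $0$ is injective on $\mc N$. This gives $\mc N=\C U_0$ and $F_0(0)\ne0$.

Let $F$ be as in Proposition \ref{Prep} with $r=\xi$. Then $\int F\dd\mu=q_\xi(U)+\|V\|_\mu^2$, and therefore
\begin{equation}\label{rigid}
\int_\R F\dd\mu\ge0,\quad\text{with equality only if }F=cF_0\text{ for some }c\ge0 .
\end{equation}
This classifies the extremizers.

\subsubsection{Cases {\rm(ii)} and {\rm(iii)}}
Let $X$ be dense and put $r_0=\dist(0,\supp\mu)$. For $r>r_0$, the form $q_r$ is continuous on $L^2(\widetilde\mu)$ and negative at $\mathbf 1_{(-r,r)}$. By Proposition \ref{Pwt}, it is negative at some $U\in\mc D$. Hence $\EE(\mu;\delta)\le r_0$.

Suppose that $0\ne F\in\mc E(\mu;\delta)$ has $r(F)\le r_0$, and apply \eqref{rep} with $r=r_0$. Both terms are non-negative on $\supp\mu$, so both vanish there. Then $(z^2-r_0^2)U$ or $V$ is a null function. This proves (ii).

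Finally, $F\in\mc E(\mu;\delta)$ and $r(F)=0$ hold together exactly when $\tau(F)\le\delta$, $F\ge0$ on $\R$ and $F=0$ on $\supp\mu$. With Lemma \ref{Lfac}, this proves (iii). \qed

\section{Presence of sign uncertainty: proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}
The first assertion and the equivalence of (a) and (b) follow from Theorem \ref{T1} and Proposition \ref{Pstr}. By Lemma \ref{Lfac}, the infimum in (c) equals
\[
\Lambda=\inf\{\|U\|_\mu^2:\ U\in X,\ U(0)=1\}\ge\mu(\{0\}).
\]

Assume (b). If $X=\{0\}$, then $\Lambda=\infty$. Otherwise $\Lambda$ is attained at $U=K(0,\cdot)/K(0,0)$, and $\Lambda=\mu(\{0\})$ would make $zU$ a null function. So (c) holds.

Now assume that $X$ is dense. If $\mu(\{0\})>0$, approximating $\mathbf 1_{\{0\}}$ shows that $\Lambda=\mu(\{0\})$. Let $\mu(\{0\})=0$ and suppose that $\Lambda>0$. Then there is $k\in L^2(\mu)$ with $U(0)=\int Uk\dd\mu$ for all $U\in X$. The functional $h\mapsto\int xhk\dd\mu$ is bounded on $L^2(\widetilde\mu)$ and vanishes on $\mc D$. By Proposition \ref{Pwt} it is zero, so $k=0$ almost everywhere. Then every element of $X$ vanishes at $0$, which is impossible. So (c) fails. \qed

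\subsection{Annihilators with a spectral gap}
We abbreviate $\mc B_b=\mc B_b(\mu)$. Recall that $V\in\mc B_b$ satisfies $|V(z)|\le e^{b|y|}\sup_\R|V|$; see \cite[Lecture 6]{Le}. In particular, $V$ has bounded type and $v(V)\le b$.

\begin{lemma}\label{LPL}
Assume $\mc B_a\ne\{0\}$. Let $\eta>0$, and let $g\in L^2(\mu)$ be real with $\kappa(Vg\mu)\ge\eta$ for all $V\in\mc B_a$. Then $g$ annihilates $X_b(\mu)$ for every $b<a+\eta$.
\end{lemma}

\begin{proof}
The function $g$ annihilates $\mc B_a$. By \eqref{key}, $\Psi=\mc C(Vg\mu)/V$ does not depend on the choice of $0\ne V\in\mc B_a$. Since $\mc B_a$ has no common zero, $\Psi$ is analytic in $\C\setminus\R$. Choosing $V=V^*$ shows that $\Psi(\bar z)=\overline{\Psi(z)}$.

We may replace $V$ by $e^{-i(a-v(V))z}V$, which has mean type $a$ and lies in $\mc B_a$ by Lemma \ref{Lbt}(ii). Then \eqref{gap} gives $v(\Psi)\le-a-\eta$. Using Lemma \ref{Lbt}(i) and averaging over the discs $|\zeta-z|<|y|/2$, we find that
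\[
\log|\Psi(z)|\le-(a+\eta)|y|+o(|z|)
\]
along each non-real ray from the origin. Let $U\in X_b(\mu)$, and choose $\theta\in(0,\pi/2)$ with $(a+\eta)\sin\theta>b$. Then $U\Psi$ decays exponentially on the imaginary axis and on the four rays $\pm e^{\pm i\theta}\R_+$.

Put $G=\mc C(Ug\mu)-U\Psi$. For every $V\in\mc B_a$,
\[
V(z)G(z)=\int_\R\frac{U(t)V(z)-V(t)U(z)}{t-z}\,g(t)\dd\mu(t),
\]
and the right-hand side is entire. So $G$ extends to an entire function. We have $|VG|\lesssim(|U|+|V|)/|y|$, and averaging $\log|VG|$ over unit discs shows that $VG$ has exponential type. An entire quotient of functions of exponential type has exponential type \cite[Lecture 2]{Le}, so this holds for $G$.

The function $G$ tends to $0$ along the four rays, which divide the plane into sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem, $G\equiv0$. Hence
\[
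\int_\R Ug\dd\mu=-\lim_{y\to\infty}iy\,\mc C(Ug\mu)(iy)=-\lim_{y\to\infty}iy\,U(iy)\Psi(iy)=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By Theorem \ref{T2}, it is enough to prove the density statement. Until \S\ref{Spoly} we assume that $\mc B_a\ne\{0\}$.

\subsubsection{Away from the endpoint}
If $a>T(\mu)$, then $X\supset\mc B_a$ is dense. If $a<T(\mu)$, choose $\eta>0$ with $a+\eta<T(\mu)$, and a real $g\ne0$ that annihilates $\mc B_{a+\eta}$. Since $e^{-isz}\mc B_a\subset\mc B_{a+\eta}$ for $0\le s\le\eta$, Lemma \ref{LPL} shows that $g$ annihilates $X$.

\subsubsection{The endpoint}
Let $a=T(\mu)$, and suppose that $X$ is not dense. Fix $V\in\mc B_a$ with $V(i)=1$ and put $f(x)=V(x)/(x-i)$. If $f$ agreed almost everywhere with some $U\in X$, then $V-(z-i)U$ would be a null function. So by Proposition \ref{Pstr} there is $c>0$ with
\begin{equation}\label{far}
\|f-U\|_\mu>c\qquad\text{for all }U\in X .
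\end{equation}
Let $\mathrm d\lambda=(1+x^2)^{-1}\mathrm dx$ and $\mu_\eps=\mu+\eps\lambda$. For $\eta,\eps>0$ define
\[
\Delta(\eta,\eps)=\inf\{\|f-U\|_{\mu_\eps}:\ U\in\mc B_{a+\eta}\}.
\]
As a function of $\eps>0$, $\Delta^2$ is concave and hence continuous. It tends to $0$ as $\eps\to0$, because $\mc B_{a+\eta}$ is dense in $L^2(\mu)$.

\smallskip
\noindent\emph{Step 1: for each $\eps>0$ there is $\eta\in(0,1]$ with $\Delta(\eta,\eps)>c$.}
Otherwise there are $U_n\in\mc B_{a+1/n}$ with $\|f-U_n\|_{\mu_\eps}\le c+1/n$. They are bounded in $L^2(\lambda)$. So the functions $e^{i(a+1/n)z}U_n(z)/(z+i)$ are bounded in $H^2(\C^+)$, and likewise with $U_n^*$ in place of $U_n$. Hence
\[
|U_n(z)|\lesssim(1+|z|)\,|y|^{-1/2}e^{(a+1/n)|y|}
\]
uniformly in $n$. Averaging $\log|U_n|$ over unit discs removes the factor $|y|^{-1/2}$. A subsequence then converges locally uniformly to an entire $U$ with $\tau(U)\le a$. Fatou's lemma gives $\|f-U\|_\mu\le c$, which contradicts \eqref{far}.

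\smallskip
\noindent\emph{Step 2: a normal family.}
By Step 1 and continuity, there are $\eta_n\in(0,1]$ and $\eps_n\to0$ with $\Delta(\eta_n,\eps_n)=c$. Choose $U_n\in\mc B_{a+\eta_n}$ with $\|f-U_n\|_{\mu_{\eps_n}}\le c+1/n$. By duality, after taking a real or imaginary part, there are real $g_n$ with $\|g_n\|_{\mu_{\eps_n}}\le1$ such that the measures $\rho_n=g_n\mu_{\eps_n}$ satisfy
\[
\int_\R W\dd\rho_n=0\quad(W\in\mc B_{a+\eta_n}),\qquad|\mc C(V\rho_n)(i)|=\Big|\int_\R f\dd\rho_n\Big|\ge\frac c2 .
\]
The measures $V\rho_n$ and $U_n\rho_n$ have uniformly bounded total variation. By \eqref{key} for $\mu_{\eps_n}$,
\begin{equation}\label{keyn}
U_n\cdot\mc C(W\rho_n)=W\cdot\mc C(U_n\rho_n)\qquad(W\in\mc B_a),
\end{equation}
and the same holds for $U_n^*$.

The functions $\mc C(V\rho_n)$ are uniformly bounded in $y\ge1/2$, and they have modulus at least $c/2$ at $i$. The Poisson--Jensen inequality in this half-plane gives
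\[
\int_\R\frac{\log^-|\mc C(V\rho_n)(x+i/2)|}{1+x^2}\dd x\lesssim1 .
\]
From \eqref{keyn} with $W=V$ we deduce that
\[
\int_\R\frac{\log^+|U_n(x\pm i/2)|}{1+x^2}\dd x\lesssim1 .
\]
In the half-plane $y>-1/2$, the function $\log|U_n|$ is at most $(a+1)(y+1/2)$ plus the Poisson integral of the boundary values of $\log^+|U_n|$. The symmetric bound holds in $y<1/2$. Hence $(U_n)$ is locally bounded in $\C$.

\smallskip
\noindent\emph{Step 3: passage to the limit.}
Along a subsequence, $U_n\to U$ locally uniformly, $g_n\to g$ weakly in $L^2(\mu)$, and $U_n\rho_n\to\sigma$ weak-$*$ in $C_0(\R)^*$. For $W\in\mc B_a$ we have $\eps_n\int|Wg_n|\dd\lambda\le\eps_n^{1/2}\|W\|_\lambda\to0$, so $\mc C(W\rho_n)\to\mc C(Wg\mu)$ pointwise. In particular $\mc C(Vg\mu)(i)\ne0$. Thus $g\ne0$ and
\[
\kappa_0:=\inf\{\kappa(Wg\mu):\ W\in\mc B_a\}<\infty .
\]
In the limit, \eqref{keyn} becomes
\[
U\cdot\mc C(Wg\mu)=W\cdot\mc C\sigma,\qquad U^*\cdot\mc C(Wg\mu)=W\cdot\mc C\overline\sigma\qquad(W\in\mc B_a).
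\]
By \eqref{gap} and Lemma \ref{Lbt}(ii), $\tau(U)\le a+\kappa_0$. Fatou's lemma gives $\|f-U\|_\mu\le c$, so \eqref{far} forces $\tau(U)>a$. Therefore $\kappa_0>0$. By Lemma \ref{LPL}, $g$ annihilates $\mc B_b$ for $a<b<a+\kappa_0$. This contradicts $T(\mu)=a$.

\subsubsection{Polynomial growth}\label{Spoly}
Let $\nu=(1+x^2)^{-N}\mu$ be finite, with $N$ a positive integer. If $a>0$, then $(\sin(az/N)/z)^N\in\mc B_a(\mu)$, and the argument above applies. It also applies to $\nu$ for all $a\ge0$, since $1\in\mc B_0(\nu)$. By Proposition \ref{Pwt}, used $N$ times, $X_a(\mu)$ is dense in $L^2(\mu)$ if and only if $X_a(\nu)$ is dense in $L^2(\nu)$. The case $a>0$ now gives $T(\mu)=T(\nu)$, and the case $a=0$ for $\mu$ follows from that for $\nu$. \qed

\section{Applications}

\subsection{Proof of Corollary \ref{C4}}
(i) Let $\mathrm d\nu=\min\{W,1\}(1+x^2)^{-1}\mathrm dx$, so that $\nu\le\mu$. A theorem of Krein \cite[\S4.5]{Po} states that a finite measure $w\dd x$ with $\int|\log w|/(1+x^2)\dd x<\infty$ has infinite type. By Theorem \ref{T3}, $X_a(\nu)$ is not dense in $L^2(\nu)$. Since $L^2(\mu)$ maps continuously onto a dense subspace of $L^2(\nu)$, the space $X_a(\mu)$ is not dense in $L^2(\mu)$. Apply Theorem \ref{T1}(i).

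(ii) Levinson's gap theorem \cite[\S4.2]{Po} states that a finite measure $\sigma$ is zero if $\widehat\sigma$ vanishes on an interval and $\int_0^\infty\log\big(|\sigma|((x,\infty))\big)/(1+x^2)\dd x=-\infty$. By the Cauchy--Schwarz inequality, the last condition holds for $\sigma=g\mu$ whenever $g\in L^2(\mu)$. So $T(\mu)=0$, and Theorem \ref{T3} applies.

(iii) Poltoratski \cite[\S3.2]{Po} proved that $2T(\mu)=2\pi D$ for these measures. Apply Theorem \ref{T3}. \qed

\subsection{Proof of Corollary \ref{C5}}\label{S5.2}
By \cite[Lemma 12]{HV}, condition (C1) implies
\begin{equation}\label{HV}
\mc H(E)=\{U\text{ entire}:\ \tau(U)\le\tau(E),\ U/E\in L^2(\R)\}.
\end{equation}
Assume (C1)--(C4) with $\tau(E)=a$. Applying (C4) to $UU^*$ gives $X=\mc H(E)$ isometrically. So $X$ is closed and has no null function, and by Lemma \ref{Lall} it is not dense. No growth assumption has been used so far. Theorem \ref{T3} now gives $\delta<2T(\mu)$.

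Conversely, let $0<\delta<2T(\mu)$. Then $X$ is not dense, and it contains $V=(\sin(az/N)/z)^N$ for large $N$. By Proposition \ref{Pstr}, $X=\mc H(E)$, and (C3) holds. As explained in \cite[\S5.1]{CIR}, one may take $E(z)=c\,(1-iz)K(i,z)$ with $c>0$. In particular $\tau(E)\le a$. Since $\mu$ is even, $U(z)\mapsto U^*(-z)$ is an antilinear isometry of $X$. It conjugates the value at $i$, so it fixes $K(i,\cdot)$, and this gives (C2). Both $V$ and $V/E$ have bounded type, which gives (C1). Then \eqref{HV} gives $\tau(E)\ge\tau(V)=a$. Finally, (C4) follows from Lemma \ref{Lfac} and \eqref{HV}. \qed

\subsection{Proof of Corollary \ref{C6}}
By uniqueness in dimension one, $F_0$ is even. Let $F$ be an extremizer on $\R^d$, and put $F_\omega(z)=F(z\omega)$ for $\omega\in\mathbb S^{d-1}$. Then $\tau(F_\omega)\le\delta$ and $F_\omega(x)\ge0$ for $|x|\ge\xi$. For almost every $\omega$ we have $F_\omega\in L^1(\mu)$, and so $\int F_\omega\dd\mu\ge0$ by \eqref{rigid}. Since \eqref{lift} is non-positive, equality holds for almost every $\omega$, and then $F_\omega=c_\omega F_0$. Evaluating at $0$ gives $c_\omega=F(0)/F_0(0)$, which does not depend on $\omega$. The claim follows by continuity. \qed

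\subsection{Two measures of exponential growth}\label{S5.4}
Let $\mathrm d\mu=e^{cx}\mathrm dx$ and $\delta>|c|$. If $V\in L^2(\R)$ has exponential type, its indicator diagram is a segment of the imaginary axis. So $e^{-cz/2}V$ has type $(c^2/4+\tau(V)^2)^{1/2}$ when $V\ne0$. Hence $X$ is $e^{-cz/2}$ times the Paley--Wiener space of type $s=\frac12\sqrt{\delta^2-c^2}$. It is not dense, and $K(x,-x)=\sin(2sx)/(2\pi x)$. Theorem \ref{T1} gives
\[
\EE(\mu;\delta)=\frac{\pi}{\sqrt{\delta^2-c^2}} .
\]

Now let $\mathrm d\mu=e^x\mathbf 1_{(0,\infty)}(x)\dd x$. If $U\in\mc B_b(\mu)$, the inequality $2\log|U|\le|U|^2e^x-x$ gives $\int_0^\infty\log|U|/(1+x^2)\dd x=-\infty$, and so $U=0$. Thus $T(\mu)=\infty$. For $\delta>1$, however, $X_{\delta/2}(\mu)$ contains $e^{-\delta z/2}P(z)$ for every polynomial $P$. These functions are dense in $L^2(\mu)$, by the completeness of the Laguerre polynomials. So $\EE(\mu;\delta)=0$ although $\delta<2T(\mu)$, and the hypothesis of Theorem \ref{T3} cannot be omitted.

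\end{document}
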